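\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dg}{\ensuremath{{}^{\dagger}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Log}{Log}

\title{The Classification of Rank 2 Unit Shapes\\ and Their Transcendence in Higher Rank}
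\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unit shape of a number field is the similarity class of its log unit lattice. Cruz, Holmes, Jalalvand, Nunez Lon-Wo, Scheidler and Tran located the unit shapes of rank~2 for some Galois groups and made a conjecture about the others. Using published transcendence theorems only, we decide for every field of unit rank~2 whether its shape is transcendental. The algebraic shapes are exactly $(1+i\sqrt3)/2$ and $i\sqrt3$, and any other shape belongs to at most two non-CM fields. With the same tools we prove transcendence in every rank $\ge2$ for all non-abelian fields with a real embedding. Using the algebraic independence of logarithms, whose proof was recently announced, we obtain the whole conjecture, show that no unit shape of rank $\ge3$ is algebraic, and compute the transcendence degree of every unit shape.
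\end{abstract}

\section{Introduction}

The units of a number field $F$ of signature $(r,s)$ form, under the logarithmic embedding, a Euclidean lattice $\Lambda_F$ of rank $t=r+s-1$. Its class up to scaling and isometry is the \emph{unit shape} of $F$. For $t=2$ the shape is a point of the region
\[
\mathcal S_2=\{z=x+iy:\ y>0,\ 0\le x\le 1/2,\ |z|\ge1\}.
\]
The coordinates of $\Lambda_F$ are logarithms of algebraic numbers, so one expects the shape to satisfy only those algebraic equations that Galois theory imposes. To measure this, let $\delta(F)$ be the transcendence degree of the field generated over $\Q$ by the ratios of the entries of a Gram matrix of $\Lambda_F$. We call the shape \emph{algebraic} if $\delta(F)=0$ and \emph{transcendental} otherwise. For $t=2$ we have $\delta(F)=\operatorname{trdeg}\Q(x,y)$, so these words have their usual meaning for $z$.

The main theorem of Cruz \emph{et al.}\ \cite[Theorem 4.5]{CHJ} sorts some of the fields with $t=2$ according to the Galois group $G$ of their Galois closure. It finds hexagonal shapes, transcendental shapes on the boundary of $\mathcal S_2$, and generic shapes in the interior. The last class is treated under the Weak Schanuel Conjecture:
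\begin{quote}
(WS) \emph{Logarithms of algebraic numbers that are linearly independent over $\Q$ are algebraically independent.}
\end{quote}
The theorem omits the $S_4$-quartic fields, all quintic fields, and the sextic fields with group $S_3^2$, $S_3^2\rtimes C_2$, $S_5$ or $S_6$. Their shapes are predicted to be transcendental and interior \cite[Conjecture 4.6]{CHJ}. We treat all of these fields, and then drop the restriction on the rank.

On December 12, 2026, OpenAI announced a proof of Schanuel's conjecture, and hence of (WS), together with a Lean formalization \cite{OAI}. It has not yet been refereed (see \cite[Remark 1]{La}), and we have not checked it. We therefore mark with a dagger\dg{} every statement whose proof uses (WS). The marked statements are unconditional if \cite{OAI} is correct. The unmarked ones do not depend on it.

\subsection{Main results}

\subsubsection{All unit shapes of rank 2}

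The possible groups for $t=2$ are listed in \cite[Proposition 4.1]{CHJ}. We divide the fields into four types; $D_n$ has order $2n$, and $F_5=C_5\rtimes C_4$.
\begin{center}
\begin{tabular}{|c|c|c|c|l|}\hline
Type & $(3,0)$ & $(2,1)$ & $(1,2)$ & $(0,3)$\\ \hline
I & $C_3$ & & & $C_6$, $S_3$, $S_3\times C_3$, $A_4\times C_2$\\ \hline
II & & $D_4$ & & non-CM with $D_6$, $S_4$, $S_4\times C_2$\\ \hline
III & & & $D_5$ & \\ \hline
IV & $S_3$ & $S_4$ & $F_5$, $A_5$, $S_5$ & $S_3^2$, $S_3^2\rtimes C_2$, $S_5$, $S_6$;\\
 & & & & CM with $D_6$, $S_4\times C_2$\\ \hline
\end{tabular}
\end{center}

\begin{theorem}\label{thm:rank2}
Let $F$ be a number field of unit rank $2$, with unit shape $z=x+iy$.
\begin{enumerate}
\item[(1)] The number $z$ is algebraic if and only if $F$ has type I. In that case $z=(1+i\sqrt3)/2$, unless $F$ is a CM field with $G\cong A_4\times C_2$ and Hasse unit index $2$, when $z=i\sqrt3$. Such fields exist.
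\item[(2)] In types II and III we have $\delta(F)=1$. The shape lies on the boundary of $\mathcal S_2$ in type II and in its interior in type III.
\item[(3)\dg] In type IV the numbers $x$ and $y$ are algebraically independent. In particular, $z$ is an interior point.
\end{enumerate}
\end{theorem}

This proves \cite[Conjecture 4.6]{CHJ}, with (WS) needed only for the interior position in type IV. It also corrects one case of \cite[Theorem 4.5(3)]{CHJ}, which lists the CM fields with group $A_4\times C_2$ as generic. The proof given there assumes that the cubic subfield is not Galois, and for this group it is cyclic.

\subsubsection{Arbitrary rank}

Let $\pi=\sum_\chi k_\chi\chi$ be the permutation character of $G$ on the embeddings of $F$, decomposed into irreducible characters, and let $c$ be complex conjugation. Write $\nu_\chi\in\{1,0,-1\}$ for the Frobenius--Schur indicator, and put
\[
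m_\chi=\frac{\chi(1)+\chi(c)}2,\qquad \cX=\cX_F=\{\chi\ne1:\ k_\chi>0,\ m_\chi>0\}.
\]

\begin{theorem}\label{thm:allranks}
Let $F$ be a number field of unit rank $t\ge2$.
\begin{enumerate}
\item[(1)] The unit shape is transcendental if $F$ has a real embedding and is not an abelian extension of $\Q$. It is also transcendental, in any signature, if $G$ is doubly transitive.
\item[(2)\dg] If $t\ge3$, the unit shape is transcendental. In particular, $\Lambda_F$ is not similar to an integral lattice.
\item[(3)\dg] The number $\delta(F)$ depends only on the permutation group $G$ and on $c$, and is given by \eqref{eq:delta}. If $F$ is totally real or totally imaginary, then
\[
\delta(F)=-1+\sum_{\chi\in\cX}\frac{m_\chi(m_\chi+\nu_\chi)}2 .
\]
In any signature, $\delta(F)$ has the largest possible value $t(t+1)/2-1$ if and only if $\cX$ consists of a single character $\chi$ and $k_\chi=1$.
\end{enumerate}
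\end{theorem}

\subsubsection{The shape as an invariant}

Let $F^+$ be the maximal totally real subfield of $F$. Put $F_0=F^+$ if $F$ is a CM field, and $F_0=F$ otherwise. Almost all CM extensions of a totally real field have the same shape \cite[Proposition 3.2]{CHJ}, so in general one can hope to recover only $F_0$.

\begin{theorem}\label{thm:invariant}\mbox{}
\begin{enumerate}
\item[(1)] As $F$ runs over the fields of unit rank $2$ with a given transcendental shape, $F_0$ lies in at most two isomorphism classes.
\item[(2)\dg] There is at most one such class.
\item[(3)\dg] In any rank, two fields with the same transcendental shape have the same multiplicity $k_\chi$ for every irreducible Artin character $\chi$ with $m_\chi>0$. If both have a real embedding, they have the same Dedekind zeta function.
\end{enumerate}
\end{theorem}

\subsection{Previous work}

The hexagonal cases other than $A_4\times C_2$, and the transcendence and boundary position in type II, are in \cite[Theorem 4.5]{CHJ}. The $D_4$ case is due to Zapata Ceballos \emph{et al.}\ \cite{ZC}. Theorem~\ref{thm:invariant}(2) was known for pairs of non-CM $D_6$-sextic fields, under the Four Exponentials Conjecture \cite[Theorem 5.6]{CHJ}.

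In higher rank, Harron, Holmes and Vemulapalli \cite{HHV} showed that the shapes of $D_p$-fields with one real embedding lie on torus orbits, which gives $\delta(F)\le1$ in type III. Chari and O'Connor \cite{CO} studied non-CM totally complex $D_4$-octic fields. The closest work to our daggered results is that of Cruz \cite{Cr}. Under (WS), he proved that the Gram form of a real Galois field is generic among invariant forms, and that such fields of degree at least $4$ are distinguished by their shapes. He also showed that totally real fields with isometric unit lattices have the same zeta function. Section~\ref{sec:degree} and Theorem~\ref{thm:invariant}(3) carry his use of a Minkowski unit over to arbitrary fields. The underlying decomposition of the regulator by characters is classical \cite{Ta}.

Our main tool for avoiding (WS) is Roy's theorem on matrices of linear forms in logarithms \cite{Ro92}. The idea of applying such theorems to the tangent space of a group orbit comes from Roy \cite{Ro95} and Fischler \cite{Fi}, and Lemma~\ref{lem:unitary} is a variant of it.

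\section{Preliminaries}

From now on all fields $F$ have unit rank $t\ge2$.

\subsection{Linear forms in logarithms}

Let $\cL$ be the $\Qb$-span of $1$ and the logarithms of non-zero algebraic numbers. Let $\K=\Qb\cap\R$, a real closed field. By Baker's theorem \cite[Theorem 2.1]{Ba}, logarithms of algebraic numbers that are linearly independent over $\Q$ are linearly independent over $\Qb$.

\begin{theorem}[Roy {\cite[Theorem 4 and its Corollary 2]{Ro92}}]\label{thm:roy}\mbox{}
\begin{enumerate}
\item[(a)] Let $Z$ be a finite-dimensional $\Qb$-subspace of $\cL^d$, contained in a $\C$-subspace of $\C^d$ of dimension $p$. There is a surjective linear map $\lambda:\C^d\to\C^{d'}$ with algebraic coefficients and $d'\ge1$ such that $\ell=\dim_{\Qb}\lambda(Z)$ satisfies $\ell/(d'+\ell)\le p/d$.
\item[(b)] If the complex numbers $x_1,x_2$ are linearly independent over $\Qb$, and so are $y_1,y_2,y_3$, then some product $x_iy_j$ lies outside $\cL$.
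\end{enumerate}
\end{theorem}

\begin{definition}
Let $E$ be a finite-dimensional vector space over $\K$. A point of $E_\R$ is \emph{free} if its coordinates in a basis of $E$ lie in $\cL$ and are linearly independent over $\Qb$.
\end{definition}

The choice of basis is immaterial. A surjective $\K$-linear map takes free points to free points, and a linear map with algebraic coefficients that vanishes at a free point is zero.

\subsection{An algebra associated with the log unit lattice}

Let $n=[F:\Q]$ and $X=\Hom(F,\C)$. Choose a Galois number field $N\subset\C$ containing the conjugates of $F$, and put $\Gamma=\Gal(N/\Q)$. Then $G$ is the image of $\Gamma$ in the symmetric group of $X$, and we regard characters of $G$ as characters of $\Gamma$. Write $\mathbf 1_\sigma\in\Q^X$ for the indicator function of $\sigma\in X$, so that $g\mathbf 1_\sigma=\mathbf 1_{g\sigma}$. Set
\[
V=\Big\{f\in\Q^X:\ cf=f,\ \sum_\sigma f(\sigma)=0\Big\},\qquad
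B(f,f')=\sum_\sigma n_\sigma f(\sigma)f'(\sigma),
\]
where $n_\sigma=1$ for real $\sigma$ and $n_\sigma=2$ otherwise. The lattice $\Lambda_F\subset V_\R$ consists of the functions $\Log u:\sigma\mapsto\log|\sigma u|$ with $u\in O_F^\times$. A complex place contributes $(2\log|\sigma u|)^2$ to $B(\Log u,\Log u)$, so $B$ is the metric used in \cite{CHJ}.

Let $e=(1+c)/2$. The semisimple algebra
\[
\cH=e\Q[\Gamma]e\Big/\Q\sum_{g\in\Gamma}g
\]
acts on $V$. We denote its image in $\End(V)$ by $A$. If $U_\chi$ is the complex representation with character $\chi$, then $\dim eU_\chi=m_\chi$ and
\begin{equation}\label{eq:structure}
\cH_\C=\prod_{\chi\ne1}\End(eU_\chi),\qquad
A_\C=\prod_{\chi\in\cX}\End(eU_\chi),\qquad
V_\C\cong\bigoplus_{\chi\in\cX}(eU_\chi)^{k_\chi}.
\end{equation}
In particular $t=\sum_{\chi\in\cX}k_\chi m_\chi$. The simple factor of $A_\K$ belonging to $\{\chi,\bar\chi\}$ is
\[
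M_{m_\chi}(\K),\qquad M_{m_\chi}(\K(i))\qquad\text{or}\qquad M_{m_\chi/2}(\mathbb H),
\]
according as $\nu_\chi=1$, $0$ or $-1$. Here $\mathbb H$ denotes Hamilton's quaternions over $\K$.

We will use the following standard facts without further comment.
\begin{itemize}
\item The multiplicity $k_\chi$ is the dimension of the subspace of $U_\chi$ fixed by a stabilizer $\Gamma_\sigma$. Hence $k_\chi\le\chi(1)$, and if equality holds for every constituent of $\pi$, then $F$ is Galois. If some $\sigma$ is real, then $k_\chi\le m_\chi$.
\item A character with $\nu_\chi=-1$ has even degree, and even multiplicity in any real representation.
\item Galois conjugate characters have the same $k_\chi$ and the same $m_\chi$.
\item The constituents of $\pi$ on which $c$ acts trivially make up the permutation character of $F^+$. The fields $F$ and $F^+$ have equal unit rank exactly when $F$ is totally real or CM. Thus $F$ and $F_0$ have the same set $\cX$, with the same multiplicities. Also, $\Lambda_{F_0}$ is similar to a sublattice of finite index in $\Lambda_F$.
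\end{itemize}

\begin{proposition}\label{prop:rho}
There is an element $\theta\in\cH_\R$, depending only on $N$, with the following properties.
\begin{enumerate}
\item[(i)] Its coordinates in a basis of $\cH$ are $\Q$-linearly independent logarithms of algebraic numbers. In particular, $\theta$ is free.
\item[(ii)] Its image $\rho\in A_\R$ is invertible, and $\Q\Lambda_F=\rho V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a unit of $N$ with absolute value greater than $1$ at the place given by $N\subset\C$ and less than $1$ at the other infinite places. Its product $\epsilon$ with its complex conjugate is real and has the same property. By Minkowski's argument (see the proof of \cite[Lemma 5.27]{Wa}), the units $g\epsilon$ with $g\in\Gamma/\langle c\rangle$ generate a subgroup of finite index in $O_N^\times$. Their number exceeds the rank by one and their product is $\pm1$. So in any multiplicative relation among them all exponents are equal. Put
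\[
\theta=\sum_{g\in\Gamma}\log|g\epsilon|\cdot g\ \in\ e\R[\Gamma]e .
\]

(i) A rational linear form $\varphi$ on $\cH$ gives a function $\varphi(g)=\varphi(ege)$ with $\varphi(cg)=\varphi(g)=\varphi(gc)$ and $\sum_g\varphi(g)=0$. After scaling, its values are integers. Then $\varphi(\theta)=\log|\eta|$ for the real unit $\eta=\prod_g(g\epsilon)^{\varphi(g)}$. If $\varphi(\theta)=0$, then $\eta=\pm1$. Hence $\varphi(g)$ is constant, and therefore zero.

(ii) Define $u_\sigma\in O_F^\times$ by $\sigma(u_\sigma)=\prod_{h\in\Gamma_\sigma}h\epsilon$. For $\tau\in X$ we have $\log|\tau u_\sigma|=\sum_{g\sigma=\tau}\log|g\epsilon|$, that is, $\Log u_\sigma=\theta\mathbf 1_\sigma$. The norm of $g\epsilon$ from $N$ to $\sigma F$ is $\sigma(u_{g^{-1}\sigma})$, so the units $u_\tau$ generate a subgroup of finite index in $O_F^\times$. Therefore $\Q\Lambda_F=\theta\,\Q^X$. This equals $\theta V$, because $\theta=\theta e$ and $\theta$ kills constant functions. Finally, $\rho$ is invertible since $\Lambda_F$ spans $V_\R$.
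\end{proof}

For $a$ in $\cH$ or $A$, let $\Phi(a)$ be the form $(u,v)\mapsto B(au,av)$ on $V$. The map $\Phi$ is quadratic with rational coefficients. By (ii), a Gram matrix of $\Lambda_F$ is the matrix of $\Phi(\rho)$ in some basis of $V$.

\section{Obstructions to an algebraic unit shape}\label{sec:algebraic}

This section proves Theorem~\ref{thm:allranks}(1). An algebraic shape makes $\rho$ a similitude between two forms with algebraic coefficients, so we begin by showing that a free matrix is never a similitude.

\subsection{Free matrices}

\begin{lemma}\label{lem:unitary}
Let $\D$ be $\K$, $\K(i)$ or $\mathbb H$, and let $E=M_m(\D)$ with $m\ge2$, regarded as a $\K$-algebra. If $P\in E_\R$ is free, then $P^*P$ is not a real scalar. Here $*$ is the conjugate transpose.
\end{lemma}

\begin{proof}
Let $\mathfrak a\subset E$ be the space of skew-symmetric matrices if $\D=\K$, and the space of Hermitian matrices of trace zero otherwise. In the three cases, $(d,p)=(\dim_\K E,\dim_\K\mathfrak a)$ equals
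\[
\big(m^2,\ m(m-1)/2\big),\qquad(2m^2,\ m^2-1),\qquad(4m^2,\ 2m^2-m-1).
\]
Thus $0<2p<d$. Put $\bar E=E\otimes_\K\Qb$, and let $\mathcal O$ be the space of operators $x\mapsto ax+xb$ on $\bar E$ with $a,b\in\mathfrak a\otimes_\K\Qb$. Such an operator vanishes only if $a=-b$ is central, and $\mathfrak a$ meets the centre trivially. Hence $\dim\mathcal O=2p$.

Suppose that $P^*P$ is a real scalar. Then $P$ is a positive multiple of a unitary matrix, so $P^{-1}\mathfrak a_\R P=\mathfrak a_\R$. (Over the quaternions, use that the real part of the trace is invariant under conjugation.) The space $Z=\{o(P):o\in\mathcal O\}\subset E\otimes_\K\cL$ therefore lies in the complexification of $P\mathfrak a_\R$, which has dimension $p$.

For a subspace $T$ of the dual space $\bar E^\vee$, put
\[
\mathcal O_T=\{o\in\mathcal O:\ \xi\circ o=0\text{ for all }\xi\in T\},\qquad \ell(T)=2p-\dim\mathcal O_T .
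\]
Since $P$ is free, $\xi(o(P))=0$ is equivalent to $\xi\circ o=0$. So $\ell(T)$ is the $\Qb$-dimension of the image of $Z$ under the map given by a basis of $T$. Theorem~\ref{thm:roy}(a) now gives
\begin{equation}\label{eq:kappa}
\kappa:=\min_{T\ne0}\frac{\ell(T)}{\dim T}\le\frac p{d-p}.
\end{equation}

We compute $\kappa$ by symmetry. From $\mathcal O_{T+T'}=\mathcal O_T\cap\mathcal O_{T'}$ and $\mathcal O_{T\cap T'}\supseteq\mathcal O_T+\mathcal O_{T'}$ we get
\[
\ell(T+T')+\ell(T\cap T')\le\ell(T)+\ell(T').
\]
The non-negative function $\ell(T)-\kappa\dim T$ satisfies the same inequality, so its zeros are closed under sums. Let $T_0\ne0$ be the largest zero. It is stable under every linear automorphism of $\bar E$ that normalizes $\mathcal O$.

These automorphisms include $x\mapsto uxv$ for unitary $u,v\in E$. The unitary matrices span $E$ over $\K$; the monomial ones already do. Hence the annihilator of $T_0$ is a proper two-sided ideal of $\bar E$. For $\D=\K$ or $\mathbb H$ the algebra $\bar E$ is simple, so this ideal is zero. For $\D=\K(i)$ there are two simple factors. Entrywise conjugation on $E$ interchanges them and normalizes $\mathcal O$, so the ideal is again zero.

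Therefore $T_0=\bar E^\vee$ and $\kappa=2p/d$. Now \eqref{eq:kappa} says that $d\le2p$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Suppose that the unit shape of $F$ is algebraic. Then:
\begin{enumerate}
\item[(a)] $A_\K$ is a product of division algebras. That is, for $\chi\in\cX$ we have $m_\chi=1$ if $\nu_\chi\ge0$, and $m_\chi=2$ if $\nu_\chi=-1$.
\item[(b)] At most one factor is $\K$. That is, at most one $\chi\in\cX$ has $\nu_\chi=1$.
\item[(c)] $A$ is stable under taking adjoints with respect to $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
By hypothesis there are a positive definite form $Q$ on $V_\K$ and a real $\mu>0$ with
\begin{equation}\label{eq:similitude}
B(\rho u,\rho v)=\mu Q(u,v)\qquad(u,v\in V_\R).
\end{equation}

(a) Let $E=M_m(\D)$ be a factor of $A_\K$. The component $P\in E_\R$ of $\rho$ is free. Restrict \eqref{eq:similitude} to a simple $E$-submodule $\D^m$ of $V_\K$. Average both sides over right multiplication by the finite group generated by the standard imaginary units of $\D$; this action commutes with $P$. The averages of $B$ and $Q$ are the real parts of positive definite Hermitian forms. As $\K$ is real closed, their matrices can be written $b^*b$ and $q^*q$ with $b,q\in E^\times$. Then $P'=bPq^{-1}$ is free and $P'^*P'=\mu$. Lemma~\ref{lem:unitary} gives $m=1$.

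(b) If $x_1,x_2$ were the components of $\rho$ in two factors $\K$, then \eqref{eq:similitude} would give $x_1^2,x_2^2\in\mu\K$. So $x_1/x_2$ would be algebraic, although $\rho$ is free.

(c) Let $\beta\in\End(V)$ commute with $A$, and let $\beta^B$ and $\beta^Q$ be its adjoints for the two forms. Then
\[
B(\rho u,\beta^B\rho v)=B(\rho\beta u,\rho v)=\mu Q(u,\beta^Qv)=B(\rho u,\rho\beta^Qv),
\]
so $\beta^B\rho=\rho\beta^Q$. This equation is linear in the free point $\rho$. Hence $\beta^Ba=a\beta^Q$ for all $a\in A$. Taking $a=1$ gives $\beta^B=\beta^Q$, so $\beta^B$ commutes with $A$. Thus the commutant of $A$ is stable under adjoints. By the double centralizer theorem, so is $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:allranks}(1)}

If $G$ is doubly transitive, then $\pi=1+\chi$ with $\nu_\chi=1$ and $m_\chi=t\ge2$. The shape is transcendental by Proposition~\ref{prop:obstruction}(a). Now let $F$ have a real embedding and an algebraic shape. We must show that $F$ is abelian.

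\medskip\noindent\textbf{Case 1: $F$ is totally real.}
Here $m_\chi=\chi(1)$ for all constituents of $\pi$. By (a), each of them is linear, or has degree $2$ and indicator $-1$. In both cases $k_\chi=\chi(1)$. So $F$ is Galois, and $\cX$ consists of all non-trivial irreducible characters of $G$.

Suppose that some $\chi$ has degree $2$. Then $\chi\bar\chi-1$ is the character of a real representation of degree $3$ without trivial constituent. A constituent of indicator $-1$ would contribute at least $4$ to the degree, so all constituents $\eta$ are linear. The multiplicity of $\eta$ is $\langle\chi,\chi\eta\rangle$, so it equals $1$ and $\chi\eta=\chi$. Taking determinants gives $\eta^2=1$. We have found three quadratic characters in $\cX$, contrary to (b). Hence $G$ is abelian.

\medskip\noindent\textbf{Case 2: $r,s\ge1$.}
We derive a contradiction. Let $B_0(f,f')=\sum_\sigma f(\sigma)f'(\sigma)$. The $B_0$-adjoint of $ege$ is $eg^{-1}e$, so by (c) the algebra $A_\R$ is stable under both adjoints.

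By (a), $A_\R$ is a product of division algebras. For either form, a self-adjoint element has real eigenvalues, so all its components are real. A skew-adjoint element has purely imaginary eigenvalues, so all its components are purely imaginary. Each adjoint is therefore the usual conjugation on every factor. As the two adjoints agree on $A$, the operator $D$ on $V$ defined by $B(u,v)=B_0(Du,v)$ commutes with $A$.

Let $V_1$ and $V_2$ consist of the functions in $V$ supported on the real and on the non-real embeddings, respectively. Then $D=1$ on $V_1$ and $D=2$ on $V_2$. The $B_0$-orthogonal complement of $V_1\oplus V_2$ in $V$ is spanned by
\[
w=-\frac rn+\sum_{\sigma\text{ real}}\mathbf 1_\sigma .
\]
It is an eigenvector of $D$, with eigenvalue $B(w,w)/B_0(w,w)$ strictly between $1$ and $2$. It follows that $V_1$ and $\Q w$ are $A$-submodules.

If $r=1$, the vectors $egw$ with $g\in\Gamma$ span $V$. Then $V=Aw=\Q w$, which contradicts $t\ge2$.

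If $r\ge2$, let $\sigma\ne\sigma'$ be real embeddings. For every $g$ the function $e(\mathbf 1_{g\sigma}-\mathbf 1_{g\sigma'})$ lies in $V_1$. Evaluating it at $g\sigma$ shows that
\begin{equation}\label{eq:pair}
g\sigma\text{ non-real}\quad\Longrightarrow\quad g\sigma'=cg\sigma .
\end{equation}
Some $g$ makes $g\sigma$ non-real, so $\sigma$ determines $\sigma'$. Thus $r=2$ and $\dim V_1=1$. Now choose $g$ with $g\sigma'=\sigma$. By \eqref{eq:pair}, $g\sigma$ is real, so $g\sigma=\sigma'$. Then $ege$ acts as $-1$ on $V_1$ and as $1$ on $\Q w$. So $A$ has two non-isomorphic modules of dimension one, contrary to (b). \qed

\section{The transcendence degree of a unit shape}\label{sec:degree}

The bound $t\le2$ for algebraic shapes comes from the following statement about permutation characters.

\begin{lemma}\label{lem:division}
If $A_\R$ is a division algebra, then $t=2$.
\end{lemma}

\begin{proof}
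Replacing $F$ by $F_0$, we may assume that $F$ is not CM. We have $\cX=\{\chi,\bar\chi\}$, with $m_\chi=1$ if $\nu_\chi\ge0$ and $m_\chi=2$ otherwise. So $q=\chi(1)/m_\chi$ is an integer. Let $h$ be the degree of the part of $\pi$ on which $c$ acts as $-1$, that is, the sum of $k_\psi\psi(1)$ over the $\psi$ with $m_\psi=0$. Then
\[
1+qt+h=n\le2t+2 .
\]
As $t\ge2$, this gives $q\le2$, and $h\le1$ if $q=2$. If $q=1$, then $c$ acts trivially on $U_\chi$. In that case $F^+$ has unit rank $t$, so $F=F^+$ and $h=0$. Thus $h\le1$ in all cases.

If $\nu_\chi=1$, then $t=k_\chi\le\chi(1)\le2$.

If $\nu_\chi=0$, then $t=2k_\chi$. Suppose $t>2$. Then $k_\chi=\chi(1)=2$, and all constituents other than $\chi,\bar\chi$ are linear. So $F$ is Galois, of degree $9+h\in\{9,10\}$. But no group of order $9$ or $10$ has a non-real irreducible character of degree $2$.

If $\nu_\chi=-1$, then $k_\chi\ge2$. Since $\pi(g)\le\pi(g^2)$, we reach the contradiction
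\[
1=\frac1{|G|}\sum_{g\in G}\pi(g)\le\frac1{|G|}\sum_{g\in G}\pi(g^2)=\sum_\psi k_\psi\nu_\psi\le1+h-k_\chi\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allranks}(2) and (3)]
By (WS) and Proposition~\ref{prop:rho}(i), a polynomial on $A$ with algebraic coefficients that vanishes at $\rho$ is zero.

(2) Suppose the shape is algebraic. Then $\Phi(\rho)$ is proportional to a definite form $Q$ over $\K$, and hence so is $\Phi(a)$ for every $a\in A_\R$. If $a\ne0$, then $\Phi(a)\ne0$, so $\Phi(a)$ is non-degenerate and $a$ is invertible. Lemma~\ref{lem:division} gives $t=2$.

(3) The $\Qb$-Zariski closure of the point $\Phi(\rho)$ is the closure of $\Phi(A_\C^\times)$. This set is the orbit of $B$ under $A_\C^\times$, and it is a cone. The Lie algebra of the stabilizer consists of the skew-adjoint elements of $A_\C$. Passing to projective space, we obtain
\begin{equation}\label{eq:delta}
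\delta(F)=\dim A-1-\dim\{a\in A:\ B(au,v)+B(u,av)=0\text{ for all }u,v\in V\}.
\end{equation}

If $rs=0$, the weights $n_\sigma$ are constant. The adjoint then preserves $A$ and is induced by $g\mapsto g^{-1}$, so $\delta(F)+1$ is the dimension of the space of self-adjoint elements. For $\chi\ne\bar\chi$ the involution interchanges two factors of $A_\C$, which together contribute $m_\chi^2$. For $\chi=\bar\chi$ it is the adjoint for the invariant bilinear form of $U_\chi$, restricted to $eU_\chi$. This restriction is non-degenerate, and it is symmetric or alternating according as $\nu_\chi=1$ or $-1$. The factor therefore contributes $m_\chi(m_\chi+\nu_\chi)/2$. This proves the formula.

Finally, the condition $\cX=\{\chi\}$, $k_\chi=1$ means that $A=\End(V)$. In that case \eqref{eq:delta} gives $t(t+1)/2-1$. Otherwise $V_\C=W\oplus W'$ with non-zero submodules $W,W'$. For a suitable constant $\gamma$, every form $Q$ in the orbit of $B$ then satisfies
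\[
\det(Q|_W)\det(Q|_{W'})=\gamma\det Q ,
\]
because $a\in A_\C^\times$ multiplies both sides by $(\det a)^2$. This equation does not hold for all symmetric forms, so the orbit is not dense.
\end{proof}

\section{Log unit lattices of rank 2}

In this section $t=2$.

\subsection{The characters of the four types}

We first check the sextic column of the table. A sextic field with group $D_6$, $S_4$, $A_4\times C_2$ or $S_4\times C_2$ has a cubic subfield, and it is CM exactly when that subfield is totally real. The group $A_4\times C_2$ has no quotient $S_3$, so in this case the subfield is cyclic and $F$ is CM. The other three groups have no quotient $C_3$, so the subfield is not Galois. Since $S_4$ has trivial centre, it is not the group of a CM field. The table therefore covers all fields of unit rank $2$.

\begin{lemma}\label{lem:types}
In types II, III and IV, every $\chi\in\cX$ has $k_\chi=\nu_\chi=1$. Moreover:
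\begin{itemize}
\item in type II, $\cX$ consists of two rational characters with $m_\chi=1$;
\item in type III, $\cX$ consists of two irrational, Galois conjugate characters with $m_\chi=1$;
\item in type IV, $\cX$ consists of one character, with $m_\chi=2$.
\end{itemize}
\end{lemma}

\begin{proof}
Recall that $\sum_{\cX}k_\chi m_\chi=2$. A real-valued constituent of $\pi$ of multiplicity one has indicator $1$, so we need not discuss $\nu_\chi$ further.

In type II, $F$ contains a real quadratic or complex cubic field $K$, with permutation character $1+\chi$ and $m_\chi=1$. If $k_\chi=2$, then $F$ would be the Galois closure of the cubic field $K$, which it is not. So $k_\chi=1$, and $\cX$ has exactly one more element $\chi'$, with $k_{\chi'}=m_{\chi'}=1$. It is rational because $\chi$ is rational and $\cX$ is Galois stable.

In type III, $\pi-1$ is the sum of the two characters of degree $2$ of $D_5$. They are conjugate, with values in $\Q(\sqrt5)$, and they vanish at $c$.

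In type IV, the CM fields reduce to their $S_3$-cubic subfields. The remaining groups are doubly transitive, apart from $S_3^2$ and $S_3^2\rtimes C_2$. For these two, $F$ is a non-Galois cubic extension of an imaginary quadratic field \cite[Proposition 4.1]{CHJ}, so $X$ splits into two blocks of size $3$. The stabilizer of $\sigma$ interchanges the other two points of its block. It is transitive on the opposite block, since $G$ contains the Sylow subgroup $C_3\times C_3$ of $S_3\wr C_2$. Hence $\langle\pi,\pi\rangle=3$ and $\pi=1+\eta+\chi$, where $\chi$ is irreducible and $\eta$ is quadratic with $m_\eta=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank2}}

(1) By Lemma~\ref{lem:types}, types II and III violate Proposition~\ref{prop:obstruction}(b), and type IV violates Proposition~\ref{prop:obstruction}(a). Their shapes are therefore transcendental.

A field of type I with $G\not\cong A_4\times C_2$ has an automorphism of order $3$. It permutes the three infinite places cyclically, so $\Lambda_F$ is hexagonal, as in \cite{CHJ}. Now let $G\cong A_4\times C_2$. Then $F^+$ is a cyclic cubic field, and its units give a hexagonal sublattice of $\Lambda_F$. The index of this sublattice is the Hasse unit index, which is $1$ or $2$ \cite[Theorem 4.12]{Wa}. The three lattices containing $\Z[e^{2\pi i/3}]$ with index $2$ are rotations of $\frac12(\Z+\Z i\sqrt3)$. So index $2$ gives $z=i\sqrt3$.

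For an example, let $\epsilon$ be a root of
\[
f(T)=T^3-149T^2+4018T-1 .
\]
(Cubics of this kind come from the work on totally positive units in \cite{BVV} and its appendix.) The polynomial $f$ is irreducible with discriminant $314557^2$, so $K=\Q(\epsilon)$ is a cyclic cubic field. The signs of its coefficients alternate, so $\epsilon$ is a totally positive unit. Since $f(-1)=-11\cdot379$ and $11\nmid314557$, we have $\epsilon\equiv-1$ modulo a prime of $K$ with residue field $\mathbb F_{11}$. Hence $\epsilon$ is not a square in $K$, and neither is $-\epsilon$. The unit $\sqrt{-\epsilon}$ now shows that the CM field $K(\sqrt{-\epsilon})$ has unit index $2$. Its shape is thus $i\sqrt3$, and by what we have proved its group is $A_4\times C_2$.

\medskip
(2) In types II and III we have $V_\K=L_1\oplus L_2$, where $\rho$ acts on the line $L_j$ by a scalar $x_j$. The ratio $x_1/x_2$ is transcendental because $\rho$ is free. The ratios of the entries of $\Phi(\rho)$ lie in $\K(x_1/x_2)$, so $\delta(F)=1$ by part (1).

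In type II, the automorphism of $F$ over its subfield of index $2$ acts on $\Lambda_F$ as a reflection, and $z$ is a boundary point \cite[Theorem 4.5(2)]{CHJ}.

In type III, suppose that $z$ is a boundary point. Then $\Z+\Z z$ contains two non-zero orthogonal vectors: one of the pairs $(1,z)$, $(1,2z-1)$, $(z+1,z-1)$. So $B(\rho u,\rho v)=0$ for some non-zero $u,v\in V$. The lines $L_1,L_2$ are Galois conjugate, so neither contains a non-zero vector of $V$. The components $u_1,v_1\in L_1$ of $u,v$ are therefore non-zero, and $B(u_1,v_1)\ne0$. Now $B(\rho u,\rho v)/x_2^2$ is a quadratic polynomial in $x_1/x_2$ over $\K$ with leading coefficient $B(u_1,v_1)$. It cannot vanish, so $z$ is interior.

\medskip
(3) Lemma~\ref{lem:types} and Theorem~\ref{thm:allranks}(3) give $\delta(F)=2$. \qed

\begin{remark}\label{rem:four}
The interior position in type IV needs only the Four Exponentials Conjecture. Here $A=\End(V)$. Suppose $B(\rho u,\rho v)=0$ with $u,v\in V$ non-zero, and hence independent. Let $(\lambda_1,\lambda_2)$ be the coordinates of $\rho u$ in a basis of $V$, and $(\lambda_3,\lambda_4)$ those of $\rho v$ in the $B$-dual basis. These are four $\Q$-linearly independent logarithms of algebraic numbers with $\lambda_1\lambda_3+\lambda_2\lambda_4=0$.
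\end{remark}

\section{Recovering a field from its unit shape}

To compare several fields, we choose $N$ to contain all of them. The same element $\theta$ then serves for each field.

\subsection{The characters determine the field}

\begin{lemma}\label{lem:recover}
Let $F$ and $F'$ be non-CM fields of unit rank $2$, not of type I. If $\cX_F=\cX_{F'}$, then $F\cong F'$.
\end{lemma}

\begin{proof}
Let $\psi$ be the sum of the characters in $\cX_F$. We claim that either $\pi=1+\psi$, or $F$ is sextic and $\pi=1+\eta+\psi$, where $\eta$ is the character of an imaginary quadratic subfield. This is clear from the proof of Lemma~\ref{lem:types}, except for sextic fields of type II. There $\chi'$ is not linear, since $F$ has no real quadratic subfield. So $\psi(1)\ge4$, and the claim follows. The same applies to the permutation character $\pi'$ of $F'$.

If $\pi=\pi'$, then $F\cong F'$, because a field of degree at most $6$ is determined by its zeta function \cite{Pe}. We exclude the other possibilities.

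Suppose $\pi=1+\psi$ and $\pi'=1+\eta'+\psi$. Then $F$ is quintic, so the image of the representation $\psi$ has order divisible by $5$. But the group of $F'$ lies in $S_3\wr C_2$, which has order $72$. This is impossible.

Suppose $\pi=1+\eta+\psi$ and $\pi'=1+\eta'+\psi$ with $\eta\ne\eta'$. An element outside $\ker\eta$ interchanges two blocks of size $3$ in $X$, so $\pi$ and $\psi$ vanish at it. Likewise $\psi$ vanishes outside $\ker\eta'$. It follows that $\pi$, $\psi$ and $\pi'$ have the same kernel, and we may work in the common group $G$. Let $G_0=\ker\eta\cap\ker\eta'$, a subgroup of index $4$.

If $g\in\ker\eta\setminus G_0$, then $\pi(g)=2$. So $g$ fixes one point of each block, and $g^2=1$. Applying this to $gh$ with $h\in G_0$ shows that conjugation by $g$ inverts $G_0$. The same holds for $g\in\ker\eta'\setminus G_0$. These two cosets generate $G$, so every subgroup of $G_0$ is normal in $G$. A stabilizer $G_\sigma\subset\ker\eta$ thus meets $G_0$ trivially and has order at most $2$. Hence $|G|=12$ and $|G_0|=3$.

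Since $\eta(c)=\eta'(c)=-1$, the element $c$ is a product of two elements inverting $G_0$, and so centralizes it. Thus $c$ is the only involution in the normal subgroup $\langle c\rangle G_0\cong C_6$. It is therefore central in $G$, and $F$ is CM, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:invariant}}

(1) Suppose that a transcendental shape $z$ gives three non-isomorphic fields $F_0$. Call them $F_1,F_2,F_3$, with spaces $V_j$ and character sets $\cX_j$. They are not CM and not of type I, so the sets $\cX_j$ are distinct by Lemma~\ref{lem:recover}.

Choose isometries $\varphi_j:(V_j)_\R\to\C$ with $\varphi_j(V_j)\subset\Qb$. After composing with complex conjugation if necessary, we have
\[
\varphi_j(\theta V_j)=w_j(\Q+\Q z),\qquad w_j\in\C^\times .
\]
Let $\cL_\chi\subset\cL$ be the $\Qb$-span of the coordinates of $\theta$ in the $\chi$-factor of $\cH\otimes\Qb$. The sum of the $\cL_\chi$ is direct, since $\theta$ is free. Both $w_j$ and $zw_j$ lie in $\bigoplus_{\chi\in\cX_j}\cL_\chi$.

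For each $\chi\in\cX_j$, the pair $(w_j,zw_j)$ has a non-zero component in $\cL_\chi^2$. Otherwise the $\C$-linear extension of $\varphi_j\theta$ would vanish on the $\chi$-part of $(V_j)_\C$. But $\chi$ is real, so that part contains a non-zero real vector, and $\varphi_j\theta$ is injective on real vectors.

By Theorem~\ref{thm:roy}(b) there is a non-trivial relation $\sum\alpha_jw_j=0$ over $\Qb$, and then $\sum\alpha_j(w_j,zw_j)=0$. So if $\alpha_j\ne0$, every element of $\cX_j$ belongs to another set $\cX_l$ with $\alpha_l\ne0$. By Lemma~\ref{lem:types}, two distinct sets can meet only if both have type II, and then they share just one element. The three sets must therefore be
\[
\{\chi_1,\chi_2\},\qquad\{\chi_2,\chi_3\},\qquad\{\chi_3,\chi_1\},
\]
all of type II.

Call $\chi$ \emph{small} if $1+\chi$ is the permutation character of a real quadratic or complex cubic field $K$. If such a $\chi$ lies in $\cX_F$, then $\Gamma_\sigma$ has at least two orbits on the two or three embeddings of $K$. It thus fixes one of them, and $K$ embeds in $F$. A field of type II contains exactly one such $K$ up to isomorphism. Hence each of the three pairs contains exactly one small character. This is impossible, since each $\chi_j$ occurs in two pairs.

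\medskip
(3) Let $F$ and $F'$ have the same transcendental shape. By Proposition~\ref{prop:rho} there is a $\Q$-linear isomorphism $\iota:V\to V'$ such that the form $\Phi'(a)(u,v)=B'(a\iota u,a\iota v)$ is proportional to $\Phi(a)$ at $a=\theta$. By (WS), the two forms are proportional identically in $a\in\cH$. So $q\Phi'=p\Phi$ for coprime homogeneous polynomials $p,q$ over $\Q$ of equal degree, and $q$ divides every entry of $\Phi$.

If $\deg q=2$, then $\Phi$ is $q$ times a constant form, and the shape is algebraic. If $\deg q=1$, then $\Phi$ vanishes on a hyperplane of $\cH$. As $B$ is definite, this hyperplane acts as zero on $V$. So $A=\Q$, and the shape is again algebraic. Hence $p/q$ is constant. Taking determinants and using \eqref{eq:structure}, we find that
\[
\prod_{\chi\ne1}\det(a\mid eU_\chi)^{2k_\chi}\qquad\text{and}\qquad\prod_{\chi\ne1}\det(a\mid eU_\chi)^{2k'_\chi}
\]
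are proportional polynomials on $\cH_\C$. The determinants with $m_\chi>0$ are irreducible polynomials in disjoint sets of variables. So $k_\chi=k'_\chi$ whenever $m_\chi>0$. If both fields have a real embedding, the other multiplicities vanish. Then $\pi=\pi'$ and $\zeta_F=\zeta_{F'}$.

\medskip
(2) By (3), the shape determines $\cX_F=\cX_{F_0}$. By Lemma~\ref{lem:recover}, this set determines $F_0$. \qed

\section{Conclusion and further questions}

Given (WS), the position and transcendence degree of every rank $2$ unit shape are now known, and $(1+i\sqrt3)/2$ and $i\sqrt3$ are the only algebraic unit shapes of any rank $t\ge2$. We have not been able to remove (WS) from the marked statements. In particular, the interior position in type IV comes down to cases of the four exponentials problem (Remark~\ref{rem:four}), and Proposition~\ref{prop:obstruction} does not exclude fields such as the cyclic quintic ones. It would be interesting to settle these cases by classical methods. Another question is whether \eqref{eq:delta} has a closed form in terms of characters when $F$ has both real and complex places.

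\end{document}
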